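\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[The polydisc Cauchy integral by the chain rule]{Calder\'on commutators and the Cauchy integral on the polydisc. A proof by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Muscalu's theorem that Coifman's $n$-parameter Cauchy integral is bounded on $L^p(\R^n)$ for $1<p<\infty$. The nonlinear function in the kernel is not expanded in a power series but differentiated, once for each parameter. As a result it only has to be of class $C^n$, and the $n$-parameter Calder\'on commutator of order $d$ obeys a bound $O(d^n)$.
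\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the main theorem of Muscalu \cite{M3}, which carries the theorems of Calder\'on \cite{C} and of Coifman, McIntosh and Meyer \cite{CMM} over to any number of parameters. We quote two textbook results, the Calder\'on--Zygmund theorem for convolutions on the line and the Fefferman--Stein maximal inequality, and prove everything else.

Let $n\geq 1$, and let $A$ be a complex valued function on $\R^n$ whose mixed derivative $a:=\partial_1\cdots\partial_n A$ belongs to $L^\infty(\R^n)$. Write $\Delta^{(i)}_sA(x):=A(x+se_i)-A(x)$, and consider
\begin{equation}\label{op}
C_{n,F,A}f(x):=\mathrm{p.v.}\int_{\R^n}f(x+t)\,
F\Big(\frac{\Delta^{(1)}_{t_1}\cdots\Delta^{(n)}_{t_n}A(x)}{t_1\cdots t_n}\Big)\frac{dt}{t_1\cdots t_n}.
\end{equation}

\begin{theorem}[Muscalu]\label{main}
Let $F$ be analytic in a disc centered at $0$ whose radius exceeds $\|a\|_\infty$. Then $C_{n,F,A}$ extends to a bounded operator on $L^p(\R^n)$ for all $1<p<\infty$.
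\end{theorem}

The question is due to Coifman. Journ\'e settled it for small $\|a\|_\infty$ in \cite{J1} and for $n=2$ in \cite{J2}. The choice $F(w)=1/(1+iw)$ gives the $n$-parameter Cauchy integral, and $F(w)=w^d$ gives the $n$-parameter commutator of order $d$. The case $d=1$ has another proof in \cite{GHNY}. More is known when $n=1$. Smooth functions $F$ were treated in \cite{CDM}, and for real $A$ with $\|a\|_\infty\le1$ the $L^2$ bound $O(d^{1+\delta})$ of \cite{CJ} has recently been improved to $O(d)$ and then to $O(1)$ \cite{HMP1}, \cite{HMP2}. For general $n$ and $F$, the only earlier proof known to us is that of \cite{M3}, which builds on \cite{M1}, \cite{M2}.

Let $[x,y]$ be the rectangle with sides parallel to the axes and opposite corners $x,y\in\R^n$, and let $\langle a\rangle_R$ be the mean of $a$ over $R$. The argument of $F$ in (\ref{op}) is $\langle a\rangle_{[x,x+t]}$, so the kernel of the operator is
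$$
K(x,y):=\frac{F(\langle a\rangle_{[x,y]})}{(y_1-x_1)\cdots(y_n-x_n)}.
$$
For $u\in C_c^\infty(\R^{2n})$ we set
\begin{equation}\label{form}
\Lambda(u):=\lim_{\eps_1,\dots,\eps_n\to0}\iint_{|y_i-x_i|>\eps_i\ \forall i}K(x,y)\,u(x,y)\,dx\,dy .
\end{equation}
We will see that the limit exists. The bilinear form of $C_{n,F,A}$ is $\Lambda(g\otimes f)$, where $(g\otimes f)(x,y)=g(x)f(y)$. We prove the following estimate for it.

\begin{theorem}\label{quant}
Suppose that $a$ takes its values in a compact convex set $D\subset\mathbb{C}$ and that $F$ is of class $C^n$, in the real sense, near $D$. Let $F^{(l)}$ denote the $l$th differential of $F$, and put
$$
B:=\max_{0\le l\le n}\ \|a\|_\infty^l\,\sup_D|F^{(l)}|.
$$
Then, for $1<p<\infty$ and $f,g\in C_c^\infty(\R^n)$,
$$
|\Lambda(g\otimes f)|\le C(n,p)\,B\,\|f\|_p\|g\|_{p'}.
$$
\end{theorem}

Theorem \ref{main} follows by taking $D=\{|w|\le\|a\|_\infty\}$. We check in Section 6 that the bounded operator so obtained agrees with the pointwise principal value (\ref{op}) whenever the latter exists. For the commutator of order $d\ge1$ one has $B\le d^n\|a\|_\infty^d$. For real $a$ one may take $D$ to be a segment, so the Cauchy integral is covered however large $\|a\|_\infty$ is.

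The proof in \cite{M3} expands $F$ in a power series and estimates a $(d+2)$-linear form with polynomial dependence on $d$. All $d+2$ functions are decomposed in frequency, and the symbol is expanded in double Fourier series, case by case. The $L^\infty$ entries are reached by interpolating between Banach and quasi-Banach estimates for the pieces and their adjoints. This requires a discretization and a logarithmic Fefferman--Stein inequality for shifted maximal functions.

We avoid these steps by leaving both $F$ and $a$ intact and decomposing only $f$ and $g$. Since $dy/(y-x)$ is dilation invariant, the sum over scales can be moved inside the singular integral. Then $\Lambda$ becomes a fixed singular integral of a \emph{scalar} function $V$, and it converges as soon as $V$ satisfies a H\"older condition in each of its $n$ arguments. The chain rule bounds the mixed differences of $V$ by paraproducts with at most $n+2$ factors, in which the derivatives of $F$ appear only as bounded coefficients. These paraproducts are estimated with one stopping time.

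Several ingredients are borrowed. The telescoping and the use of antisymmetry in Section 3 come from the proof of the $T(1)$ theorem \cite{DJ}. The idea of controlling the Cauchy kernel by square sums of differences of slopes is due to Jones \cite{Jo}. The mixed maximal and square functions of Section 4 are those of Muscalu, Pipher, Tao and Thiele \cite{MPTT}, and the stopping time goes back to Chang and Fefferman \cite{CF}; both are also used in \cite{M3}. That translating a kernel costs only a logarithm in a square function is a central point of \cite{M1}. Bounding a maximal function by a square function is a classical device, see \cite{DR}.

Section 2 states the paraproduct estimate, and Section 3, which contains the new argument, deduces Theorem \ref{quant} from it. The paraproduct estimate is proved in Section 4, using a square function bound established in Section 5. Section 6 treats truncations and multilinear commutators. Implicit constants may depend on $n$ and on the Lebesgue exponents involved.

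\section{Model sums}

Let $N\ge2$. An \emph{$N$-kernel} on $\R$ is a real function $\phi$, supported in $[-N,N]$, with $\|\phi\|_1\le1$ and total variation at most $N$. Such a function is bounded and satisfies
\begin{equation}\label{var}
\|\phi(\cdot+t)-\phi\|_1\le N|t|.
\end{equation}
An $N$-kernel on $\R^n$ is a tensor product $\Phi$ of $n$ such functions. It is \emph{cancellative in the $i$th variable} if its $i$th factor has integral zero. For $k\in\Z^n$ we write $2^kt:=(2^{k_1}t_1,\dots,2^{k_n}t_n)$ and
$$
\Phi_kf(z):=\int_{\R^n}f(z+2^kt)\,\Phi(t)\,dt .
$$
The same notation is used in one variable, where $(\phi*\psi)_k=\phi_k\psi_k$.

\begin{theorem}\label{model}
Let $\Phi^1,\dots,\Phi^l$ be $N$-kernels on $\R^n$ such that, in each variable, at least two of them are cancellative. If $1<p_1,\dots,p_l\le\infty$ and $\sum_j1/p_j=1$, then
$$
\sum_{k\in\Z^n}\int_{\R^n}\prod_{j=1}^l|\Phi^j_kf_j(z)|\,dz\le C(n,p_1,\dots,p_l)\,N^{1/3}\prod_{j=1}^l\|f_j\|_{p_j}.
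$$
\end{theorem}

The absolute values are inside the integral, so a bounded coefficient depending on $k$ and $z$ does no harm. The exponent $1/3$ is chosen for convenience; any exponent below $1/2$ would suffice for us.

\section{Reduction to the model sums}

In this section we assume Theorem \ref{model} and prove Theorem \ref{quant}. We normalize $\|f\|_p=\|g\|_{p'}=1$.

\subsection*{The principal value}

Let $\sigma_i$ exchange $x_i$ and $y_i$. It changes the sign of $K$ and preserves the domain of integration in (\ref{form}). We may therefore replace $u$ there by $2^{-n}\prod_i(1-\sigma_i)u$. By the fundamental theorem of calculus this function is bounded by $\|\mathcal{D}u\|_\infty\prod_i|y_i-x_i|$, where $\mathcal{D}:=\prod_i(\partial_{x_i}-\partial_{y_i})$. So the limit (\ref{form}) exists by dominated convergence, and for any rectangle $R$,
\begin{equation}\label{crude}
|\Lambda(u)|\le B\,|R|^2\,\|\mathcal{D}u\|_\infty\qquad\text{if }\operatorname{supp}u\subset R\times R .
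\end{equation}

\subsection*{Telescoping}

We use the following $2$-kernels on $\R$:
$$
\tau(t):=\max(1-|t|,0),\quad \tilde\tau(t):=\tfrac12\tau(t/2),\quad
\gamma:=\tfrac12(\tau+\tilde\tau),\quad h:=\tfrac12(\one_{[0,1]}-\one_{[-1,0]}).
$$
One has $\tilde\tau-\tau=h*h$, since both sides are linear between consecutive integers and agree at the integers. Thus $\tau_{k+1}-\tau_k=h_k^2$ and $\tau_{k+1}+\tau_k=2\gamma_k$ for $k\in\Z$. On functions of two real variables this gives
\begin{equation}\label{tel}
\tau_{k+1}\otimes\tau_{k+1}-\tau_k\otimes\tau_k=h_k^2\otimes\gamma_k+\gamma_k\otimes h_k^2 .
\end{equation}

Let $u=g\otimes f$, and let $u_L$ be the result of applying $\tau_{-L}\otimes\tau_{-L}-\tau_L\otimes\tau_L$ to $u$ in each of the pairs $(x_i,y_i)$. Then $\Lambda(u_L)\to\Lambda(u)$ as $L\to\infty$. To see this, expand $u_L$ into $2^n$ terms and use (\ref{crude}). The term containing only $\tau_{-L}$ tends to $u$ in $C_c^\infty$. A term containing $\tau_L\otimes\tau_L$ in $m\ge1$ pairs is supported in some $R\times R$ with $|R|=O(2^{mL})$. Its image under $\mathcal{D}$ is $O(2^{-3mL})$, because the kernel of $\tau_L\otimes\tau_L$ has gradient $O(2^{-3L})$. Hence it contributes $O(2^{-mL})$.

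By (\ref{tel}),
$$
u_L=(-1)^n\sum_{S\subset\{1,\dots,n\}}\ \sum_{k\in\{-L,\dots,L-1\}^n}u_{S,k},
$$
where $u_{S,k}$ is obtained from $u$ by applying $h_{k_i}^2\otimes\gamma_{k_i}$ in the pairs with $i\in S$, and $\gamma_{k_i}\otimes h_{k_i}^2$ in the others. We fix $L$ and $S$, and let $k$ range over this finite set for the rest of the section. It is enough to prove, with a constant independent of $L$, that
\begin{equation}\label{goal}
\Big|\sum_k\Lambda(u_{S,k})\Big|\lesssim B .
\end{equation}

\subsection*{The function $V$}

A \emph{marked interval} is a pair $\omega=(y,I)$, where $y\in\R$ and $I$ is a compact interval of positive length. It carries two probability densities,
$$
\gamma^y:=\gamma(\cdot-y)\qquad\text{and}\qquad\mu_I:=\one_I/|I| .
$$
Given $n$ marked intervals $\omega_i=(y_i,I_i)$, define three tensor products $\Phi,\Psi,\Theta$ by prescribing their $i$th factors:
$$
\begin{array}{c|ccc}
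 &\Phi&\Psi&\Theta\\ \hline
i\in S&h&\gamma^{y_i}&\mu_{I_i}\\
i\notin S&\gamma^{y_i}&h&\mu_{I_i}
\end{array}
$$
Then set
\begin{equation}\label{V}
V(\omega_1,\dots,\omega_n):=\sum_k\int_{\R^n}\Phi_kg(z)\,\Psi_kf(z)\,F\big(\Theta_ka(z)\big)\,dz .
\end{equation}
The sum is finite and $f,g\in C_c^\infty$. So $V$ is bounded and continuous, and it vanishes when some $|y_i|$ is large. We call functions of marked intervals with these three properties \emph{admissible}. For an admissible function $v$ of one marked interval and $0<\eps<1$, put
$$
T_\eps v:=\iint_{|y-x|>\eps}\frac{h(x)}{y-x}\,v\big(y,[x,y]\big)\,dx\,dy .
$$
Let $T_\eps^{(i)}$ denote this functional acting in $\omega_i$. We claim that
\begin{equation}\label{rep}
\sum_k\Lambda(u_{S,k})=\pm\lim_{\eps\to0}T^{(1)}_\eps\cdots T^{(n)}_\eps V .
\end{equation}

Indeed, call the variables in $\Lambda(u_{S,k})$ now $X$ and $Y$, and truncate at $\eps_i=2^{k_i}\eps$, so that all integrals converge absolutely. Exchange $X_i$ and $Y_i$ for $i\notin S$, which produces a sign depending only on $S$. In every coordinate, $h_{k_i}^2$ is now evaluated at $X_i$ and $\gamma_{k_i}$ at $Y_i$. As $h$ is odd,
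$$
h_{k_i}^2\varphi(X_i)=-\int_\R h(x_i)\,(h_{k_i}\varphi)(X_i-2^{k_i}x_i)\,dx_i .
$$
Insert this for each $i$, and for fixed $x$ substitute $X=z+2^kx$ and $Y=z+2^ky$. The measure $dX_i\,dY_i/(Y_i-X_i)$ becomes $dz_i\,dy_i/(y_i-x_i)$, and the truncation becomes $|y_i-x_i|>\eps$. With $\omega_i=(y_i,[x_i,y_i])$, the factors containing $g$ and $f$ become $\Phi_kg(z)$ and $\Psi_kf(z)$, and $\langle a\rangle_{[X,Y]}=\Theta_ka(z)$. Summing in $k$ gives (\ref{rep}).

\subsection*{The chain rule}

For $\omega=(y,I)$ and $\omega'=(y',I')$, let $N(\omega,\omega')$ be the least $N\ge2$ for which $\gamma^y,\gamma^{y'},\mu_I,\mu_{I'}$ are all $N$-kernels. Put
$$
\delta(\omega,\omega'):=\tfrac12\max\big(\|\gamma^{y'}-\gamma^{y}\|_1,\ \|\mu_{I'}-\mu_{I}\|_1\big)\le1,
\qquad \rho:=N^{1/3}\delta^{2/3}.
$$

\begin{lemma}\label{chain}
Let $\omega_i,\omega_i'$ be marked intervals for $1\le i\le n$. Let $\nabla_i$ denote the value at $\omega_i'$ minus the value at $\omega_i$, taken in the $i$th argument. Then
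$$
|\nabla_1\cdots\nabla_nV|\lesssim B\prod_{i=1}^n\rho(\omega_i,\omega_i').
$$
\end{lemma}

\begin{proof}
Write $N_i,\delta_i$ for the quantities attached to $(\omega_i,\omega_i')$. We may assume that all $\delta_i>0$. For $s\in[0,1]^n$, define $\Phi^s,\Psi^s,\Theta^s$ by the table above, with $\gamma^{y_i}$ and $\mu_{I_i}$ replaced by
$$
(1-s_i)\gamma^{y_i}+s_i\gamma^{y_i'}\qquad\text{and}\qquad(1-s_i)\mu_{I_i}+s_i\mu_{I_i'} .
$$
These are $N_i$-kernels, and the $s_i$-derivative of each is $2\delta_i$ times an $(N_i/\delta_i)$-kernel of integral zero. Since $\Theta^s$ is a probability density, $\Theta^s_ka$ takes values in $D$. We have
$$
\nabla_1\cdots\nabla_nV=\int_{[0,1]^n}\sum_k\int_{\R^n}
\partial_{s_1}\cdots\partial_{s_n}\big[\Phi^s_kg\cdot\Psi^s_kf\cdot F(\Theta^s_ka)\big]\,dz\,ds .
$$
Write $\partial_E:=\prod_{i\in E}\partial_{s_i}$. By the product and chain rules, the integrand is bounded by a sum of $O_n(1)$ terms
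\begin{equation}\label{terms}
\sup_D|F^{(l)}|\cdot|(\partial_E\Phi^s)_kg|\cdot|(\partial_{E'}\Psi^s)_kf|\cdot\prod_{j=1}^l|(\partial_{E_j}\Theta^s)_ka| .
\end{equation}
Here $0\le l\le n$, and the sets $E,E',E_1,\dots,E_l$ are disjoint with union $\{1,\dots,n\}$.

Fix $i$. One of $\Phi^s,\Psi^s$ has $h$ as its $i$th factor. If $\partial_{s_i}$ falls on that kernel, the term vanishes. Otherwise it falls on a different kernel, makes it cancellative in the $i$th variable as well, and produces the factor $2\delta_i$. So Theorem \ref{model} applies to (\ref{terms}), with exponents $p',p,\infty,\dots,\infty$ and $N=\prod_iN_i/\delta_i$. It gives the bound $B\prod_i\delta_i(N_i/\delta_i)^{1/3}$ up to a constant, uniformly in $s$.
\end{proof}

\subsection*{A one-dimensional integral}

\begin{lemma}\label{scalar}
If $v$ is admissible and $|v(\omega')-v(\omega)|\le\rho(\omega,\omega')$ for all $\omega,\omega'$, then $|T_\eps v|\lesssim1$ uniformly in $0<\eps<1$.
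\end{lemma}

\begin{proof}
We may restrict the integral to $|y|\le b$ for any large $b$. Over this region the constant function $1$ contributes $\int h(x)\log\frac{b-x}{b+x}\,dx$, which tends to $0$ as $b\to\infty$. So it suffices to bound the restricted integral, uniformly in $b$, with $v$ replaced by $w:=v-v(\omega_0)$, where $\omega_0=(0,[0,1])$. Note that $|w(\omega)|\le N(\omega,\omega_0)^{1/3}$.

Suppose first that $|y|>2$ and $|x|\le1$. For the pair $(y,[x,y])$, $(y,[0,y])$ we have $N\le2|y|$ and $\delta\le1/|y|$. Hence
$$
\Big|\frac{w(y,[x,y])}{y-x}-\frac{w(y,[0,y])}{y}\Big|
\lesssim\frac{|y|^{1/3}|y|^{-2/3}}{|y|}+\frac{|y|^{1/3}}{|y|^2}\lesssim|y|^{-4/3}.
$$
Since $\int h=0$, the region $|y|>2$ contributes $O(1)$.

What remains is the integral over $|x|,|y|\le2$, $|y-x|>\eps$. This region is symmetric, so the integrand can be replaced by
$$
\frac{h(x)\,w(y,[x,y])-h(y)\,w(x,[x,y])}{2(y-x)} .
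$$
Let $t=|y-x|\le4$. For the pair $(y,[x,y])$, $(x,[x,y])$ we have $N\le16/t$ and $\delta\le t$. The numerator is therefore $O\big(t^{1/3}+|h(x)-h(y)|\,t^{-1/3}\big)$. By (\ref{var}) for $h$, the integral is $O\big(\int_0^4(t^{1/3}+t^{2/3})\,dt/t\big)=O(1)$.
\end{proof}

Now apply Lemma \ref{scalar} to $\nabla_2\cdots\nabla_nV$, regarded as a function of $\omega_1$. By Lemma \ref{chain}, the admissible function $T_\eps^{(1)}V$ of $\omega_2,\dots,\omega_n$ satisfies
$$
|\nabla_2\cdots\nabla_nT_\eps^{(1)}V|\lesssim B\prod_{i=2}^n\rho(\omega_i,\omega_i').
$$
This is the estimate of Lemma \ref{chain} with one argument fewer. After $n$ such steps we reach $|T_\eps^{(1)}\cdots T_\eps^{(n)}V|\lesssim B$. Together with (\ref{rep}), this proves (\ref{goal}) and Theorem \ref{quant}. \qed

\section{Proof of Theorem \ref{model}}

Let $M:=M_1\circ\cdots\circ M_n$, where $M_i$ is the uncentered Hardy--Littlewood maximal operator in the $i$th variable. Thus $Mf\ge\langle|f|\rangle_R$ on every rectangle $R$. For $J\subset\{1,\dots,n\}$ and a sequence $(c_k)_{k\in\Z^n}$, put
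$$
\|c_k\|_J:=\Big(\sum_{(k_i)_{i\in J}}\ \sup_{(k_i)_{i\notin J}}|c_k|^2\Big)^{1/2}.
$$
Partition $\R^n$ into a grid $\mathcal{R}_k$ of rectangles with side lengths $2^{k_1}/N,\dots,2^{k_n}/N$. Let $\Phi_k^*f$ be the function equal to $\sup_R|\Phi_kf|$ on each $R\in\mathcal{R}_k$. The following bound is proved in the next section.

\begin{lemma}\label{square}
If the $N$-kernel $\Phi$ is cancellative in every variable $i\in J$, then
$$
\big\|\,\|\Phi_k^*f\|_J\big\|_q\lesssim(\log N)^n\|f\|_q,\qquad 1<q<\infty .
$$
\end{lemma}

For each variable $i$, choose exactly two indices $j$ such that $\Phi^j$ is cancellative in that variable. Let $J_j$ be the set of $i$ for which $j$ was chosen. For any sequences $c^1,\dots,c^l$,
\begin{equation}\label{cs}
\sum_{k\in\Z^n}\prod_j|c^j_k|\le\prod_j\|c^j_k\|_{J_j}.
\end{equation}
Indeed, replace $|c_k^j|$ by its supremum over $(k_i)_{i\notin J_j}$. Each $k_i$ then occurs in exactly two factors, and we apply the Cauchy--Schwarz inequality in $k_1,\dots,k_n$ in turn.

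Normalize $\|f_j\|_{p_j}=1$, let $\nu$ be the number of infinite exponents, and set
$$
\mathcal{S}_jf:=\|(\Phi^j)^*_kf\|_{J_j},\qquad H:=\prod_{p_j<\infty}\mathcal{S}_jf_j,\qquad\Omega_m:=\{H>2^m\}\quad(m\in\Z).
$$
By H\"older's inequality and Lemma \ref{square},
\begin{equation}\label{levels}
\sum_m2^m|\Omega_m|\le2\|H\|_1\lesssim(\log N)^{n(l-\nu)} .
\end{equation}

For $R\in\mathcal{R}_k$ let $c(R):=\prod_j\sup_R|\Phi^j_kf_j|$. The sum in Theorem \ref{model} is at most $\sum_R|R|\,c(R)$, taken over the rectangles of all the grids. If $c(R)\ne0$, then $H$ is bounded below on $R$ by a positive number. As $H$ is finite almost everywhere, there is a largest $m$ with $|R\cap\Omega_m|>|R|/2$. We then place $R$ in the family $\mathcal{F}_m$. Define
$$
U_m:=\{M\one_{\Omega_m}>\tfrac12\},\qquad W_m:=\{M\one_{\Omega_m}>\tfrac12(3N^2)^{-n}\}.
$$
Since $M$ is bounded on $L^2$, we have $|U_m|\lesssim|\Omega_m|$ and $|W_m|\lesssim N^{4n}|\Omega_m|$.

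Let $R\in\mathcal{F}_m$. At least half of $R$ lies in $U_m\setminus\Omega_{m+1}$, where $H\le2^{m+1}$. Moreover, $c(R)$ depends only on the values of the $f_j$ on the concentric dilate $3N^2R$, which is contained in $W_m$. We may therefore replace $f_j$ by $f_j\one_{W_m}$ whenever $p_j=\infty$. Using (\ref{cs}), and then H\"older's inequality and Lemma \ref{square} with $q=16nl$, we obtain
\begin{align*}
\sum_{R\in\mathcal{F}_m}|R|\,c(R)
&\le2\int_{U_m\setminus\Omega_{m+1}}\sum_{R\in\mathcal{F}_m}c(R)\one_R
\le2\int_{U_m\setminus\Omega_{m+1}}H\prod_{p_j=\infty}\mathcal{S}_j(f_j\one_{W_m})\\
&\lesssim2^m\,|U_m|^{1-\nu/q}\,(\log N)^{n\nu}\,|W_m|^{\nu/q}
\lesssim(\log N)^{n\nu}N^{1/4}\,2^m|\Omega_m| .
\end{align*}
By (\ref{levels}), the sum over $m$ is $O\big((\log N)^{nl}N^{1/4}\big)=O(N^{1/3})$. \qed

\section{Logarithmic bounds for the mixed square functions}

It remains to prove Lemma \ref{square}. These are the two results that we quote.

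\smallskip
\noindent\emph{The Calder\'on--Zygmund theorem} \cite[Chapter II, \S5]{S}. Let $\mathcal{H},\mathcal{H}'$ be separable Hilbert spaces, and let $\kappa\in L^1\cap L^2(\R)$ take values in the bounded operators from $\mathcal{H}$ to $\mathcal{H}'$. Suppose that $\|\widehat\kappa(\xi)\|\le\beta$ and $\int_{|x|>2|t|}\|\kappa(x-t)-\kappa(x)\|\,dx\le\beta$ for all $\xi$ and $t$. Then, for $1<q<\infty$, convolution with $\kappa$ maps $L^q(\R;\mathcal{H})$ to $L^q(\R;\mathcal{H}')$ with norm at most $C(q)\beta$.

\smallskip
\noindent\emph{The Fefferman--Stein inequality} \cite{FS}. The Hardy--Littlewood maximal operator, applied to each term of a sequence, is bounded on $L^q(\R;\ell^s)$ for $1<q,s<\infty$. By iteration, $M$ is bounded on $L^q(\R^n;\ell^s)$.

\subsection*{Step 1: cancellative variables}

Let $\phi$ be an $N$-kernel on $\R$ with integral zero. Then $|\widehat\phi(\xi)|\lesssim\min(N|\xi|,1,N/|\xi|)$, so that $\sum_k|\widehat\phi(2^k\xi)|\lesssim\log N$. The operator $\phi_k$ is convolution with $\kappa_k:=2^{-k}\phi(-2^{-k}\,\cdot)$. By the support condition and (\ref{var}),
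$$
\sum_k\int_{|x|>2|t|}|\kappa_k(x-t)-\kappa_k(x)|\,dx\le\sum_{k:\ 2^kN>|t|}\min(2,N2^{-k}|t|)\lesssim\log N .
$$
Apply the Calder\'on--Zygmund theorem to finitely many $k$ and pass to the limit. We find that $f\mapsto(\phi_kf)_k$ maps $L^q(\R;\mathcal{H})$ to $L^q(\R;\ell^2(\mathcal{H}))$ with norm $O(\log N)$.

Now let $\Gamma$ be a tensor product of $N$-kernels of integral zero, acting only in the variables of a set $J'$. Using the last bound in one variable after another gives
\begin{equation}\label{lp}
\Big\|\Big(\sum_{k'\in\Z^{J'}}|\Gamma_{k'}f|^2\Big)^{1/2}\Big\|_q\lesssim(\log N)^n\|f\|_q .
\end{equation}

\subsection*{Step 2: the other variables}

We next prove the lemma without the supremum over rectangles:
\begin{equation}\label{nosup}
\big\|\,\|\Phi_kf\|_J\big\|_q\lesssim(\log N)^n\|f\|_q .
\end{equation}
Every $N$-kernel on $\R$ can be written as $c\mu_{[-1,1]}+2\psi$, where $|c|\le1$ and $\psi$ is an $N$-kernel of integral zero. Split the factors of $\Phi$ outside $J$ in this way. We are reduced to the case in which, for some $J'\supset J$, the factors in $J'$ form a kernel $\Gamma$ as in (\ref{lp}) and the other factors equal $\mu_{[-1,1]}$. Then $|\Phi_kf|\le M(\Gamma_{k'}f)$ almost everywhere, where $k'=(k_i)_{i\in J'}$. Hence
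$$
\|\Phi_kf\|_J\le\|\Phi_kf\|_{J'}\le\Big(\sum_{k'}\big(M\Gamma_{k'}f\big)^2\Big)^{1/2},
$$
and (\ref{nosup}) follows from the Fefferman--Stein inequality and (\ref{lp}).

\subsection*{Step 3: the supremum over rectangles}

For $j\ge0$ let $t_j:=2^{-j}/N$ and $\eta^j:=\mu_{[-t_j,t_j]}$. Given an $N$-kernel $\phi$ on $\R$, put
$$
\phi^0:=\phi,\qquad\phi^j:=2^{j-1}\big(2\phi-\phi(\cdot+t_j)-\phi(\cdot-t_j)\big)\quad(j\ge1).
$$
By (\ref{var}), $\phi^j$ is a $2^{j+1}N$-kernel, and it has integral zero if $\phi$ does. Since $\eta^{j-1}$ is the mean of the translates of $\eta^j$ by $\pm t_j$, we have $\sum_{j=0}^m2^{-j}\eta^j*\phi^j=\eta^m*\phi$. This tends to $\phi$ in $L^{q'}$ as $m\to\infty$.

Expand every factor of $\Phi$ in this way. For each $z'\in\R^n$ we get
$$
|\Phi_kf(z')|\le\sum_{\alpha\in\Z_{\ge0}^n}2^{-|\alpha|}\,\big\langle|\Phi^\alpha_kf|\big\rangle_{Q_\alpha}.
$$
Here $|\alpha|=\sum_i\alpha_i$, each $\Phi^\alpha$ is a $2^{|\alpha|+1}N$-kernel which is cancellative in the variables of $J$, and $Q_\alpha$ is the rectangle centered at $z'$ with side lengths $2^{1+k_i-\alpha_i}/N$. If $z'\in R\in\mathcal{R}_k$, then $Q_\alpha\subset3R$ and $|Q_\alpha|\ge2^{-|\alpha|}|R|$. Fix $1<r<\min(q,2)$. H\"older's inequality on $Q_\alpha$ yields
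$$
\Phi_k^*f\lesssim\sum_\alpha2^{-|\alpha|(1-1/r)}\big(M(|\Phi^\alpha_kf|^r)\big)^{1/r}.
$$
Take the norm $\|\cdot\|_J$ and move its supremum inside $M$. The Fefferman--Stein inequality in $L^{q/r}(\ell^{2/r})$, followed by (\ref{nosup}) for $\Phi^\alpha$, gives
$$
\big\|\,\|\Phi_k^*f\|_J\big\|_q\lesssim\sum_\alpha2^{-|\alpha|(1-1/r)}\big(\log(2^{|\alpha|+1}N)\big)^n\|f\|_q\lesssim(\log N)^n\|f\|_q .
$$
This proves Lemma \ref{square}, and with it Theorems \ref{model}, \ref{quant} and \ref{main}. \qed

\section{Generalizations}

We close with two complements. The first concerns the truncated operators
$$
C^\eps f(x):=\int_{|y_i-x_i|>\eps_i\ \forall i}K(x,y)f(y)\,dy,\qquad\eps=(\eps_1,\dots,\eps_n).
$$
For $f\in L^p$ this integral converges absolutely, by H\"older's inequality.

\begin{theorem}
Under the hypotheses of Theorem \ref{quant}, $\|C^\eps f\|_p\lesssim B\|f\|_p$ uniformly in $\eps$. For every $f\in L^p$, the functions $C^\eps f$ converge weakly in $L^p$ to $C_{n,F,A}f$ as $\eps\to0$. In particular, the pointwise principal value equals $C_{n,F,A}f$ at almost every point at which it exists.
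\end{theorem}

\begin{proof}
Write $\one_{\{|t|>1\}}=(1-e^{-t^2})+\zeta(t)$. The first summand is the Fourier transform of a measure with total variation $2$ and finite moments, and $\int|\zeta(t)/t|\,dt<\infty$. For $f,g\in C_c^\infty$, insert this in $\int gC^\eps f$ with $t=(y_i-x_i)/\eps_i$, for every $i$. We obtain $2^n$ absolutely convergent integrals.

Consider the one in which $\zeta$ occurs for $i\in E$, and freeze $x_E=(x_i)_{i\in E}$ and $y_E=(y_i)_{i\in E}$. The integral in the other variables is a superposition, of total mass at most $2^n$, of forms $\Lambda$ in dimension $n-|E|$; the interchange of integrals is justified by (\ref{crude}). These forms act on modulations of $g(x_E,\cdot)$ and $f(y_E,\cdot)$. In them $a$ is replaced by its partial mean over $[x_E,y_E]$, which still takes values in $D$. So this inner integral is $O\big(B\|g(x_E,\cdot)\|_{p'}\|f(y_E,\cdot)\|_p\big)$, by Theorem \ref{quant}, or trivially if no variables remain.

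Young's inequality for the kernel $\prod_{i\in E}|\zeta(t_i/\eps_i)/t_i|$, whose integral does not depend on $\eps$, now gives the uniform bound for $f\in C_c^\infty$. Fatou's lemma extends it to $L^p$. Weak convergence follows from (\ref{form}) by density, and the last assertion from Egorov's theorem.
\end{proof}

The second complement is the multilinear inequality that underlies \cite[Theorem 1.2]{M3}, here with an explicit polynomial.

\begin{theorem}
Let $1<p_0,\dots,p_{d+1}\le\infty$ satisfy $\sum_j1/p_j=1$, and let $a_j\in L^\infty\cap L^{p_j}$ for $1\le j\le d$. Define $\Lambda$ with $\prod_j\langle a_j\rangle_{[x,y]}$ in place of $F(\langle a\rangle_{[x,y]})$. Then, for $f,g\in C_c^\infty(\R^n)$,
$$
|\Lambda(g\otimes f)|\le C\,(d+1)^n\,\|g\|_{p_0}\|f\|_{p_{d+1}}\prod_{j=1}^d\|a_j\|_{p_j},
$$
where $C$ depends only on $n$ and on the list of finite exponents.
\end{theorem}

\begin{proof}
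Repeat Section 3 with $\prod_j\Theta_ka_j$ in place of $F(\Theta_ka)$. The only quantitative change is in Lemma \ref{chain}, where the product rule now gives at most $(d+1)^n$ nonzero terms. In each term, bound every undifferentiated factor $\Theta^s_ka_j$ with $p_j=\infty$ by $\|a_j\|_\infty$. At most $n+2$ factors with infinite exponent are left, and Theorem \ref{model} applies as before.
\end{proof}

The further variants announced in the last section of \cite{M3}, namely target exponents below $1$ and repeated differences in the same variable, are not treated here.

\end{document}
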